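\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{F}_p^{\omega}}
\newcommand{\cIP}{c_{\mathrm{IP}}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dAP}{d^{\mathrm{AP}}}
\newcommand{\dcyc}{d^{\mathrm{cyc}}}
\newcommand{\daut}{d^{\mathrm{aut}}}
\newcommand{\cL}{\mathcal{L}}

\title[The constant in the IP Roth theorem]{On the Furstenberg--Katznelson constant for the IP Roth theorem over finite fields and the integers}
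\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(k,\delta,\Gamma)$ and $\cIP(k,\delta,\Gamma)$ be the optimal constants in the multiple recurrence theorems of Furstenberg and of Furstenberg and Katznelson. A recent theorem of Shalom asserts that over $\V$ both equal the convex envelope of a function counting Hall--Petresco progressions. We show that the two constants are in fact different for every $3\le k\le p$, and we find the correct value of $\cIP$ for $k=3$. It is the convex envelope of the least density of the pattern $g,\ g+h,\ g+(1+\zeta_p)h$ in finite $\Z[\zeta_p]$-modules. We prove a similar formula over $\Z$, and the bounds
\[\exp\bigl(-O_p(\log^{12}(2/\delta))\bigr)\le \cIP(3,\delta,\V)\le\delta^{\,p-o(1)}.\]
For all $3\le k\le p$ we also express $c$ through ordinary progressions and evaluate $\cIP$ at infinitely many densities.
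\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
By a theorem of Furstenberg and Katznelson \cite{FK85}, the common difference in Szemer\'edi's theorem can be taken from any prescribed IP set. Shalom \cite{Sh} asked for the best density of progressions that can be guaranteed in this way. His main theorem \cite[Theorem 3.4]{Sh} states that over $\V$ the restriction to an IP set costs nothing:
\begin{equation}\label{claim}
\cIP(k,\delta,\V)=c(k,\delta,\V)=\conv d_{\mathrm{HP}_k}(\delta).
\end{equation}
We show that the first equality is false for every $3\le k\le p$. The second is true, and we strengthen it by replacing Hall--Petresco progressions with ordinary ones. Our main result is the formula that replaces the first equality when $k=3$. It also covers the integers, the original setting of \cite{FK85}. For $k\ge4$ we do not determine $\cIP$ in full: we prove an upper bound and show that it is sharp at infinitely many densities.

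The material is arranged as follows.
\begin{itemize}
\item Section \ref{s:const} defines the constants and the density functions.
\item Section \ref{s:results} states the results and derives the quantitative bounds.
\item Section \ref{s:q} lists what remains open.
\item Sections \ref{s:proc}--\ref{s:limit} find the structure of triple correlations along IP sets, and Section \ref{s:proof} proves the qualitative theorems.
\item Appendix \ref{s:app} proves a counting estimate in finite modules.
\end{itemize}

\subsection{On earlier work}
Averages along IP sets were studied by Kra and Shalom \cite{KS}, under a rationality condition on the IP set. The finitary problem closest to ours concerns \emph{restricted progressions} $x,x+a,x+2a$ in $\F_p^n$, where $a\in\{0,1\}^n\setminus\{0\}$. Bhangale, Khot, Liu and Minzer \cite{BKLM} found one in every set of density at least $O_p((\log\log\log n)^{-c_p})$. By pigeonholing, this gives
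\[\cIP(3,\delta,\V)\ge\exp\bigl(-\exp\exp\exp(O_p(\delta^{-O_p(1)}))\bigr),\]
which is the best earlier lower bound we know that does not rely on \eqref{claim}. The recent results of \cite{BKLMcount,CFP} need larger sets of differences.

It is known from \cite{BKM,BKLM} that restricted progressions have abelian embeddings into $\Z$, so that arbitrary product functions, and not only characters, obstruct uniformity. Our examples are a dynamical form of this phenomenon, and Proposition \ref{p:kron} is an infinitary relative of the inverse theorem in \cite{BKLM}. The passage to a stationary process follows \cite{FK91,Austin}. The measures on squares in Section \ref{s:char} are modelled on those of Host and Kra \cite{HK} and Candela and Szegedy \cite{CS}. The appendix adapts the method of Kelley and Meka \cite{KM}, in the form given by Bloom and Sisask \cite{BS}, to an equation with automorphisms as coefficients. Such equations were treated earlier by Pilatte \cite{Pi}.

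\section{The constants and the density functions}\label{s:const}
\subsection{Recurrence constants}
Let $\Gamma$ be a countable abelian group. A \emph{$\Gamma$-system} is a standard probability space $(X,\mu)$ with a measure-preserving action $T$ of $\Gamma$. Put
\[I_k(A,\gamma)=\mu\Bigl(\bigcap_{j=0}^{k-1}T^{-j\gamma}A\Bigr),\qquad \gamma_F=\sum_{n\in F}\gamma_n .\]

\begin{definition}
For $\delta\in[0,1]$ let
\[c(k,\delta,\Gamma)=\inf_{X,A}\ \sup_{\gamma\ne0}I_k(A,\gamma),\qquad
\cIP(k,\delta,\Gamma)=\inf_{X,A,(\gamma_n)}\ \sup_{F}I_k(A,\gamma_F).\]
The infima are over $\Gamma$-systems, sets with $\mu(A)\ge\delta$, and sequences in $\Gamma$. The set $F$ runs over the non-empty finite subsets of $\N$.
\end{definition}

These are the constants $c^{\mathrm{rec}}$ and $\cIP^{\mathrm{rec}}$ of \cite{Sh}. They equal their counterparts for subsets of $\Gamma$ by the correspondence principle and its inverse \cite[Theorems 2.8 and 2.10]{Sh}, so we do not distinguish the two versions. Throughout, $p$ is an odd prime.

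\subsection{Twisted progressions}
Let $G$ be a compact metrizable abelian group with an automorphism $S$. Write $[0]=0$ and $[j]=1+S+\dots+S^{j-1}$. A \emph{twisted progression} is a tuple $(g+[j]h)_{0\le j<k}$. For Borel $f:G\to[0,1]$ put
\[\Lambda_k^S(f)=\int_G\int_G\prod_{j=0}^{k-1}f(g+[j]h)\,dg\,dh .\]
We omit $S$ when it is the identity. Each point $g+[j]h$ is uniformly distributed, so $\Lambda^S_k$ is $k$-Lipschitz for the $L^1$ norm.

\begin{definition}
Consider the infimum of $\Lambda_k^S(f)$ over \emph{finite} groups $G$, automorphisms $S$, and functions $f:G\to[0,1]$ of mean at least $\delta$. We denote it by
\begin{itemize}
\item $\daut_k(\delta)$ if $G$ and $S$ are unrestricted;
\item $\dcyc_k(\delta)$ if $[p]=0$, that is, if $G$ is a $\Z[\zeta_p]$-module and $S=\zeta_p$;
\item $\dAP_k(\delta)$ if $G=\F_p^n$ for some $n$ and $S=1$.
\end{itemize}
\end{definition}

Thus $\daut_k\le\dcyc_k\le\dAP_k$. If $d$ is one of these functions, $\conv d$ is its largest convex minorant. It is non-decreasing, and $\conv d(\delta)$ is the infimum of $\sum\lambda_id(\delta_i)$ over convex combinations $\delta=\sum\lambda_i\delta_i$.

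We also recall $d_{\mathrm{HP}_k}$ from \cite{Sh}. Take $m<p$, compact abelian groups $U_1,\dots,U_m$ of exponent $p$, and a uniformly random polynomial map $P:\F_p\to U=\prod U_i$ whose $i$th component has degree at most $i$. Then $d_{\mathrm{HP}_k}(\delta)$ is the infimum of $\E\prod_{j<k}f(P(j))$ over these data and all $f:U\to[0,1]$ of mean at least $\delta$.

\section{Main results}\label{s:results}
\subsection{Qualitative results}
\begin{theorem}[The constant in the IP Roth theorem]\label{t:main}
For every $\delta\in[0,1]$,
\[\cIP(3,\delta,\V)=\conv\dcyc_3(\delta),\qquad \cIP(3,\delta,\Z)=\conv\daut_3(\delta).\]
Moreover $\cIP(3,\delta,\Gamma)\ge\cIP(3,\delta,\Z)$ for every countable abelian group $\Gamma$.
\end{theorem}

\begin{theorem}[Progressions of any length]\label{t:all}
Let $3\le k\le p$.
\begin{enumerate}
\item[(i)] $c(k,\delta,\V)=\conv\dAP_k(\delta)$, and $d_{\mathrm{HP}_k}=\dAP_k$.
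\item[(ii)] $\delta\bigl(1-(k-1)(1-\delta)\bigr)\le\cIP(k,\delta,\V)\le\conv\dcyc_k(\delta)$.
\item[(iii)] If $q\equiv1\pmod p$ is a prime power and $\delta=1-1/q$, then
\[\cIP(k,\delta,\V)=\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac{k-1}q\Bigr)<c(k,\delta,\V).\]
\end{enumerate}
\end{theorem}

For example, $\cIP(3,\frac34,\F_3^\omega)=\frac38<c(3,\frac34,\F_3^\omega)$. Remark \ref{r:gap} identifies the step of \cite{Sh} that fails. By (i), bounding $d_{\mathrm{HP}_k}$, a problem raised in \cite[Section 4]{Sh}, is the same as counting ordinary progressions.

\subsection{Quantitative results}
\begin{theorem}[Bounds for the IP Roth theorem]\label{t:quant}
For $0<\delta\le1$,
\[\cIP(3,\delta,\V)\ge\exp\bigl(-O_p(\log^{12}(2/\delta))\bigr).\]
For fixed $p$, we have $\cIP(3,\delta,\V)\le\delta^{\,p-o(1)}$ as $\delta\to0$.
\end{theorem}

The upper bound raises the exponent $1+\log_2p$ of \cite[Theorem 3.6]{Sh} to $p$. It also shows that the lower bound $(\delta/3)^{\Theta(\log p)}$ stated there fails for $\cIP$ when $p$ is large. We now prove Theorem \ref{t:quant}, assuming Theorem \ref{t:main}.

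\begin{proof}[Proof of the upper bound]
We use Behrend's spheres \cite{Be}. Fix an integer $r\ge4$ and put $q=1+r+\dots+r^{p-1}$. Let $S$ be multiplication by $r$ on $G=(\Z/q\Z)^n$, so that $[p]=0$. Put $L=\lfloor q/(r+1)\rfloor\ge q/2r$. Some sphere about the origin meets $\{0,\dots,L-1\}^n$ in a set $B$ whose density $\beta$ in $G$ is at least $(2r)^{-n}/nq^2$.

A twisted progression $x_0,x_1,x_2$ in $B$ satisfies $rx_0+x_2=(r+1)x_1$ modulo $q$. The coordinates of both sides lie in $[0,q)$, so this holds in $\Z^n$, and strict convexity gives $x_0=x_1=x_2$. Given a small $\delta$, take the largest $n$ with $(2r)^{-n}/nq^2\ge\delta$, and let $f=(\delta/\beta)1_B$. Then
\[\dcyc_3(\delta)\le\Lambda_3^S(f)\le\delta q^{-n}\le\delta^{\,1+(p-1)\log r/\log(2r)-o(1)}.\]
Since $r$ is arbitrary, the bound follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
If $f$ has mean at least $\delta$, then $\{f\ge\delta/2\}$ has density at least $\delta/2$. Proposition \ref{p:km} therefore gives $\dcyc_3(\delta)\ge\exp(-O_p(\log^{12}(2/\delta)))$. In a convex combination $\delta=\sum\lambda_i\delta_i$, the terms with $\delta_i\ge\delta/2$ have total weight at least $\delta/2$. Hence $\conv\dcyc_3(\delta)\ge\frac\delta2\dcyc_3(\delta/2)$.
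\end{proof}

\section{Open questions}\label{s:q}
\begin{question}
Is $\cIP(k,\delta,\V)=\conv\dcyc_k(\delta)$ for all $\delta$ when $4\le k\le p$?
\end{question}

\begin{question}
Is $\dcyc_3(\delta)$ bounded below by a power of $\delta$ as $\delta\to0$? For $p=3$ the twisted progressions in $\Z[\zeta_3]$ are equilateral triangles.
\end{question}

Our appendix needs $S$ to have bounded order and $1+S$ to be invertible, so it says nothing about $\daut_3$. However, $(x,y)\mapsto x+(1+S)y$ maps corners to twisted progressions. By Theorem \ref{t:main}, any counting form of the corners theorem that is uniform over finite abelian groups (compare \cite{JLLOS}) thus bounds $\cIP(3,\delta,\Z)$ from below.

\begin{question}
What is the order of $\log(1/\daut_3(\delta))$ as $\delta\to0$?
\end{question}

\section{IP-stationary processes}\label{s:proc}
From now on $C$ is either $\F_p$ or $\Z$. For a countable linearly ordered set $I$, let $C^{(I)}$ be the direct sum of copies of $C$ with basis $(e_i)_{i\in I}$, and let $e_F=\sum_{i\in F}e_i$. A \emph{block tuple} is a tuple $(F_1,\dots,F_n)$ of disjoint non-empty finite sets with $\min F_1<\dots<\min F_n$. The blocks may interlace.

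\begin{definition}
A process $(Z_w)_{w\in C^{(I)}}$ with values in a compact metric space is \emph{IP-stationary} if its law is translation invariant and, for block tuples $(F_1,\dots,F_n)$, the law of $(Z_{w_1e_{F_1}+\dots+w_ne_{F_n}})_{w\in C^n}$ depends only on $n$.
\end{definition}

We take $I=\N$ unless stated otherwise. By Kolmogorov's theorem, the same laws on the grids $C^n$ define an IP-stationary process for any other $I$.

\begin{lemma}\label{l:ramsey}
Let $A$ be a measurable set in a $\Gamma$-system and $(\gamma_n)$ a sequence in $\Gamma$. If $C=\F_p$, assume $p\Gamma=0$. There is a $\{0,1\}$-valued IP-stationary process $Y$ with $\E Y_0=\mu(A)$ and $\E\prod_{j<k}Y_{je_1}\le\sup_FI_k(A,\gamma_F)$.
\end{lemma}

\begin{proof}
For a block tuple $\mathbf F$ of length $n$, let $\nu_{\mathbf F}$ be the law of
\[\bigl(1_A(T^{w_1\gamma_{F_1}+\dots+w_n\gamma_{F_n}}x)\bigr)_{w\in C^n}.\]
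It is translation invariant and lies in the compact metric space of probability measures on $\{0,1\}^{C^n}$. We use the Graham--Rothschild theorem \cite{GR}: for any $n\le N$ and any finite colouring of the block tuples of length $n$, there is a block tuple $(G_1,\dots,G_N)$ such that all block tuples of length $n$ made of unions of the $G_i$ have the same colour.

Apply it repeatedly. For each $N$ we get $(G_1,\dots,G_N)$ such that, for each $n\le N$, the laws $\nu_{\mathbf F}$ of those tuples of length $n$ lie within $1/N$ of one another. Pass to a subsequence of $N$ along which $\nu_{(G_1,\dots,G_n)}$ converges for every $n$. The limits are the laws of the required process.
\end{proof}

\begin{definition}
An IP-stationary process $Z$ is \emph{reduced} if the following hold.
\begin{itemize}
\item[(R1)] $Z_0$ and $Z_{e_1}$ are independent.
\item[(R2)] Let $Z'_w=Z_w$, or let $Z'_w=(Z_w,Z_{w+e_3})$. In both cases, for every $a\in C$, the lines $(Z'_{je_1})_{j\in C}$ and $(Z'_{ae_1+je_2})_{j\in C}$ are conditionally independent given $Z'_{ae_1}$.
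\end{itemize}
\end{definition}

\begin{proposition}\label{p:reduce}
The law of a $\{0,1\}$-valued IP-stationary process $Y$ is a mixture of laws of processes $(f(Z_w))_w$, with $Z$ reduced and $f$ a $\{0,1\}$-valued Borel function.
\end{proposition}

\begin{proof}
Realize $Y$ on two copies of $\N$, the first preceding the second. Let $X=\{0,1\}^{C^{(\N)}}$, and let $T_i$ be the shift of $X$ by $e_i$. For $w$ supported on the second copy put $Z_w=(Y_{u+w})_u\in X$, where $u$ runs over the vectors supported on the first. Then $Z$ is IP-stationary, and $Y_w=f(Z_w)$ with $f(x)=x_0$.

We check (R2). Let $\mu'$ be the law of $Z'_0$ on $X$ or $X^2$. It is preserved by the diagonal action of each $T_i$. For finitely many bounded functions $f_w$, $w\in C^2$, we have
\begin{equation}\label{e:lim}
\E\prod_wf_w(Z'_w)=\lim_{i\to\infty}\int\prod_wf_w\circ T_i^{w_1}T_{i'}^{w_2}\,d\mu'\quad\text{uniformly in }i'>i.
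\end{equation}
Indeed, if the $f_w$ depend on finitely many coordinates, stationarity gives exact equality for large $i$. The general case follows by approximation in $L^1(\mu')$.

Given finitely many bounded $g_j$, define $g$ by $g(Z_0')=\E[\prod_jg_j(Z'_{je_1})\mid Z'_0]$. By \eqref{e:lim}, $\prod_jg_j\circ T_i^j\to g$ weakly in $L^2(\mu')$. Letting first $i'$ and then $i$ tend to infinity in \eqref{e:lim}, we get
\[\E\prod_jf_j(Z'_{je_1})\prod_jg_j(Z'_{ae_1+je_2})=\E\prod_jf_j(Z'_{je_1})\cdot g(Z'_{ae_1}).\]
This is (R2).

Now define $P$ by $Pg(Z_0)=\E[g(Z_{e_1})\mid Z_0]$. By (R2), $Z_0,Z_{e_1},Z_{e_1+e_2}$ is a Markov chain, and stationarity gives $P^2=P$. An idempotent contraction is an orthogonal projection. Its range here consists of the $g$ with $g(Z_{e_1})=g(Z_0)$ a.s. So $P$ is the conditional expectation on a $\sigma$-algebra, which we generate modulo null sets by a Borel function $r$. Then $r(Z_w)=r(Z_0)$ a.s.\ for all $w$, and $Z_0,Z_{e_1}$ are conditionally independent given $r(Z_0)$.

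Condition the process on $r(Z_0)$. Almost every conditional law satisfies (R1). It is IP-stationary because $r(Z_w)$ does not depend on $w$. It satisfies (R2) because $r(Z_0)$ is a function of $Z'_{ae_1}$.
\end{proof}

\section{The characteristic factor for triple correlations}\label{s:char}
Let $Z$ be IP-stationary with values in $X$, and let $\mu$ be the law of $Z_0$. Write
\[(x,y,y',z)=(Z_0,Z_{e_1},Z_{e_2},Z_{e_1+e_2}),\qquad s_n=e_1+\dots+e_n.\]
We use the following form of the van der Corput lemma. If $u,v_1,\dots,v_N$ are real random variables bounded by $1$, with $\E uv_n=b$ for all $n$ and $\E v_nv_{n'}=a$ for all $n\ne n'$, then
\begin{equation}\label{e:vdc}
b^2\le\E\Bigl(\frac1N\sum_nv_n\Bigr)^2\le a+\frac2N .
\end{equation}

\begin{lemma}\label{l:vn}
For real functions $f_0,f_1,f_2$ bounded by $1$,
\[\bigl(\E f_0(Z_0)f_1(Z_{e_1})f_2(Z_{2e_1})\bigr)^4\le\E f_1(x)f_1(y)f_1(y')f_1(z).\]
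\end{lemma}

\begin{proof}
Apply \eqref{e:vdc} to $u=f_0(Z_0)$ and $v_n=f_1(Z_{s_n})f_2(Z_{2s_n})$, and let $N\to\infty$. The square of the triple correlation is at most $\E v_1v_2$. After translating by $-2e_1$, this equals
\[\E f_2(Z_0)f_2(Z_{2e_2})f_1(Z_{-e_1})f_1(Z_{-e_1+e_2}).\]
Now apply \eqref{e:vdc} to $u=f_2(Z_0)f_2(Z_{2e_{N+1}})$ and $v_n=f_1(Z_{-s_n})f_1(Z_{-s_n+e_{N+1}})$.
\end{proof}

The next lemma is where interlacing blocks are needed.

\begin{lemma}\label{l:sym}
The law of $(x,y,y',z)$ is invariant under all symmetries of the square.
\end{lemma}

\begin{proof}
Fix $N$, an index $t>2N$ and a bounded complex function $f$. Put $\Phi_w=f(Z_w)\overline{f(Z_{w+e_t})}$. For a non-empty finite set $F\not\ni t$,
\[\E\,\Phi_{w+e_F}\overline{\Phi_w}=\E\, f(Z_{e_F})f(Z_{e_t})\overline{f(Z_0)f(Z_{e_F+e_t})}.\]
The right side is symmetric in $e_F$ and $e_t$. It therefore has the same value for all $F$ and $w$, whether $\min F$ is smaller or larger than $t$.

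Take disjoint sets $\{i_1,\dots,i_N\}$ and $\{i_1',\dots,i_N'\}$, each lying entirely below $t$ or entirely above $t$. Put
\[u=\frac1N\sum_{n=1}^N\Phi_{e_{i_1}+\dots+e_{i_n}},\qquad u'=\frac1N\sum_{n=1}^N\Phi_{-e_{i'_1}-\dots-e_{i'_n}}.\]
Any two of the $2N$ subscripts differ by some $\pm e_F$, so $\E|u-u'|^2=O(1/N)$. Let $\Psi$ be a bounded function of $(Z_0,Z_{e_t})$. By stationarity, $\E u\Psi=\E\Phi_{e_{i_1}}\Psi$ and $\E u'\Psi=\E\Phi_{-e_{i_1'}}\Psi$, and these numbers depend only on the sides of $t$ that we chose. Letting $N\to\infty$, we see that $\E\Phi_{\pm e_i}\Psi$ depends neither on the sign nor on the side of $t$ containing $i$.

By polarization the same holds for $\Phi_w=f(Z_w)\overline{g(Z_{w+e_t})}$. So the law of $(Z_0,Z_{e_t},Z_{\pm e_i},Z_{\pm e_i+e_t})$ depends on neither choice. Changing the side exchanges $y$ and $y'$. Changing the sign and translating by $e_i$ replaces $(x,y,y',z)$ by $(y',z,x,y)$. These two reflections generate all the symmetries.
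\end{proof}

Let $\mathcal E$ be the group of functions $\phi\in L^\infty(\mu)$ of modulus $1$ such that $\phi(x)\phi(z)=\phi(y)\phi(y')$ a.s.

\begin{proposition}\label{p:kron}
Suppose that $Z$ is reduced. There are a compact metrizable abelian group $K$ and a map $\kappa:X\to K$ taking $\mu$ to Haar measure, such that:
\begin{enumerate}
\item[(i)] $\mathcal E$ consists of the unimodular multiples of the functions $\chi\circ\kappa$, $\chi\in\widehat K$. In particular $\kappa(x)+\kappa(z)=\kappa(y)+\kappa(y')$ a.s.
\item[(ii)] If $f_0,f_1,f_2$ are bounded real functions and $\E(f_1\mid\kappa)=0$, then $\E f_0(Z_0)f_1(Z_{e_1})f_2(Z_{2e_1})=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (R1) and (R2), the variables $x,y,y'$ are independent. By Lemma \ref{l:sym}, so are any three vertices of the square. Define $Q$ on $L^2(\mu\times\mu)$ by
\[\langle Q\Phi,\Psi\rangle=\E\,\Phi(y,z)\overline{\Psi(x,y')}.\]
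By (R2), the pairs $(Z_w,Z_{w+e_3})$ for $w=0,e_1,e_1+e_2$ form a Markov chain, so $Q^2=Q$ by stationarity. Thus $Q$ is the orthogonal projection onto
\[\mathcal A=\{L\in L^2(\mu\times\mu):L(x,y')=L(y,z)\text{ a.s.}\}.\]

Regard the elements of $\mathcal A$ as Hilbert--Schmidt operators on $L^2(\mu)$. By Lemma \ref{l:sym}, $\mathcal A$ is closed under adjoints, and every $L\in\mathcal A$ also satisfies $L(x,y)=L(y',z)$. Hence for $L,L'\in\mathcal A$,
\begin{align*}
(LL')(x,z)&=\E[L(x,y)L'(y,z)\mid x,z]\\&=\E[L'(x,y')L(y',z)\mid x,z]=(L'L)(x,z).
\end{align*}
So the orthogonal complement of the common kernel of $\mathcal A$ has an orthonormal basis $(\phi_n)$ of joint eigenvectors. Every $L\in\mathcal A$ has the form $\sum_na_n\,\phi_n\otimes\overline{\phi_n}$.

For $m\ne n$ we have $\phi_m\otimes\overline{\phi_n}\perp\mathcal A$. Exchanging $y$ and $y'$ therefore gives
\[\langle Q(\phi_n\otimes\overline{\phi_n}),\phi_m\otimes\overline{\phi_m}\rangle=\langle Q(\phi_m\otimes\overline{\phi_n}),\phi_m\otimes\overline{\phi_n}\rangle=0.\]
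So $Q(\phi_n\otimes\overline{\phi_n})$ is a multiple of $\phi_n\otimes\overline{\phi_n}$. It is non-zero, because $\phi_n$ is not in the common kernel. Hence $\phi_n\otimes\overline{\phi_n}\in\mathcal A$, that is, $\phi_n(x)\overline{\phi_n(y')}=\phi_n(y)\overline{\phi_n(z)}$. Taking squared moduli and conditioning on $x$ gives $|\phi_n|=1$. Thus $\phi_n\in\mathcal E$.

For every $\phi\in\mathcal E$, the rank one projection $\phi\otimes\overline\phi$ lies in $\mathcal A$ and so commutes with $1\otimes1$. Hence $\phi$ is constant or has mean zero. As $L^2(\mu)$ is separable and the circle is divisible, $\mathcal E$ is the direct product of the constants and a countable group $\Sigma$. Put $K=\widehat\Sigma$ and $\kappa(x)(\phi)=\phi(x)$. Then $\kappa$ takes $\mu$ to Haar measure, and (i) holds.

If $\E(f_1\mid\kappa)=0$, then $f_1$ is orthogonal to every $\phi_n$. So $Q(f_1\otimes f_1)=0$, and (ii) follows from Lemma \ref{l:vn}.
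\end{proof}

\section{A limit formula}\label{s:limit}
\begin{theorem}\label{t:limit}
Let $Z$ be reduced and let $f:X\to[0,1]$ be Borel. There are a compact metrizable abelian group $G$, an automorphism $S$, and $\tilde f:G\to[0,1]$ such that
\[\int_G\tilde f=\E f(Z_0)\quad\text{and}\quad\Lambda_3^S(\tilde f)=\E f(Z_0)f(Z_{e_1})f(Z_{2e_1}).\]
If $C=\F_p$, we can arrange that $[p]=0$.
\end{theorem}

\begin{proof}
Write $\Lambda$ for the triple correlation, and $f_K\circ\kappa$ for $\E(f\mid\kappa)$.

\emph{Step 1: the increments are uniform on a group.} Define $\beta_i\in K^C$ by $\beta_i(j)=\kappa(Z_{je_i})-\kappa(Z_0)$. Proposition \ref{p:kron}(i) holds on every unit square of $C^2$, so
\begin{equation}\label{e:add}
\kappa(Z_{ae_1+je_2})=\kappa(Z_0)+\beta_1(a)+\beta_2(j).
\end{equation}
Thus $\beta_2$ is the increment sequence of each line $(Z_{ae_1+je_2})_j$. Let $\rho_x$ be the law of $\beta_1$ given $Z_0=x$. By (R2), the law of $\beta_2$ given the line $(Z_{je_1})_j$ is $\rho_{Z_{ae_1}}$, for every $a$. So $\rho_{Z_0}=\rho_{Z_{e_1}}$, and by (R1) the measure $\rho_x=\rho$ is a.e.\ constant. Hence $\beta_1$ is independent of $Z_0$, and $\beta_2$ is independent of $\beta_1$.

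By \eqref{e:add} and stationarity, $\beta_1+\beta_2$ also has law $\rho$. So $\rho*\rho=\rho$, and $\rho$ is the Haar measure of a closed subgroup $H\le\{\beta\in K^C:\beta(0)=0\}$. By translation invariance,
\[(\sigma\beta)(j)=\beta(j+1)-\beta(1)\]
defines an automorphism $\sigma$ of $H$. By (R1), the map $\beta\mapsto\beta(1)$ takes $H$ onto $K$.

\emph{Step 2: the two outer points.} For $\chi\in\widehat H$ define a contraction $P_\chi$ of $L^2(\mu)$ by
\[P_\chi g(Z_0)=\E[\overline{\chi(\beta_1)}\,g(Z_{2e_1})\mid Z_0].\]
By (R2) with $a=2$, and then by stationarity,
\[P_\chi^2g(Z_0)=\E[\overline{\chi(\beta_1+\beta_2)}\,g(Z_{2e_1+2e_2})\mid Z_0]=P_\chi g(Z_0).\]
So $P_\chi$ is the orthogonal projection onto
\[E_\chi=\{g:g(Z_{2e_1})=\chi(\beta_1)g(Z_0)\text{ a.s.}\}.\]
Choose functions $g_n\in E_{\chi_n}$ that are dense in $\bigcup_\chi E_\chi$, and put
\[\omega=(\kappa,g_1,g_2,\dots):X\to W=K\times\mathbb C^\N.\]
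Let $H$ act on $W$ by $\beta\cdot(b,(z_n))=(b+\beta(2),(\chi_n(\beta)z_n))$. Then $\omega(Z_{2e_1})=\beta_1\cdot\omega(Z_0)$. Since $\beta_1$ is uniform on $H$ and independent of $Z_0$, the law $\nu$ of $\omega(Z_0)$ is $H$-invariant. Write $f_W\circ\omega=\E(f\mid\omega)$.

By Proposition \ref{p:kron}(ii), we may replace the middle function in $\Lambda$ by $f_K\circ\kappa$. If $\phi\in\widehat K$ and $\chi(\beta)=\overline{\phi(\beta(1))}$, then
\[\E f(Z_0)\,\phi(\kappa(Z_{e_1}))\,f(Z_{2e_1})=\int f\cdot(\phi\circ\kappa)\cdot P_\chi f\,d\mu .\]
The right side is unchanged if both copies of $f$ are replaced by $f_W\circ\omega$. Expanding $f_K$ in $L^2(K)$, we obtain
\begin{equation}\label{e:W}
\Lambda=\int_W\int_Hf_W(v)\,f_K\bigl(v_K+\beta(1)\bigr)\,f_W(\beta\cdot v)\,d\rho(\beta)\,d\nu(v),
\end{equation}
where $v_K$ is the first coordinate of $v$.

\emph{Step 3: the case $C=\F_p$.} Let $g\in E_\chi$. Translation gives $g(Z_{(a+2)e_1})=\chi(\sigma^a\beta_1)g(Z_{ae_1})$. Iterating $(p+1)/2$ times, we get $g(Z_{e_1})=\chi'(\beta_1)g(Z_0)$ for some $\chi'\in\widehat H$. By (R1), $|g|$ is constant. By stationarity, $g(y')=\chi'(\beta_2)g(x)$ and $g(z)=\chi'(\beta_1+\beta_2)g(x)$. So $g$ is a multiple of an element of $\mathcal E$, and hence a function of $\kappa$. Therefore $f_W\circ\omega=f_K\circ\kappa$, and \eqref{e:W} becomes
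\[\Lambda=\int_K\int_Hf_K(b)f_K(b+\beta(1))f_K(b+\beta(2))\,d\rho(\beta)\,db .\]
Take $G=H$, $S=\sigma$ and $\tilde f(\beta)=f_K(\beta(1))$. We have $([j]\beta)(1)=\beta(j)$, so $\Lambda=\Lambda_3^S(\tilde f)$. Finally, $([p]\beta)(j)=\sum_{i\in\F_p}(\beta(j+i)-\beta(i))=0$.

\emph{Step 4: the case $C=\Z$.} Disintegrating $\nu$ over $K$, choose a Borel map $\Omega:K\times\mathbb R/\Z\to W$ that takes Haar measure to $\nu$ and has $\Omega(b,u)_K=b$. On $G_0=K\times\mathbb R/\Z\times H$ define
\[\pi(b,u,t)=t\cdot\Omega(b,u),\qquad\theta(b,u,t)=b+t(2),\qquad f'=f_W\circ\pi .\]
Then $\pi$ takes Haar measure to $\nu$, the map $\theta=\pi(\cdot)_K$ is a homomorphism onto $K$, and $\E(f'\mid\theta)=f_K\circ\theta$. Identify $H$ with the last factor of $G_0$, so that $\pi(g+\beta)=\beta\cdot\pi(g)$. Consider the closed subgroup
\[D=\{(h,\beta-h):h\in G_0,\ \beta\in H,\ \theta(h)=\beta(1)\}\le G_0^2 .\]
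Let $g\in G_0$ and $(h,h')\in D$ be uniform and independent. Then $\beta=h+h'$ is uniform on $H$. Given $g$ and $\beta$, the point $g+h$ is uniform on the fibre of $\theta$ over $\theta(g)+\beta(1)$. So by \eqref{e:W},
\[\Lambda=\E f'(g)f'(g+h)f'(g+h+h').\]

Both projections $D\to G_0$ are onto. For the first, this holds because $\beta\mapsto\beta(1)$ is onto. For the second, the condition defining $D$ reads $\theta(h')=(\sigma\beta)(1)$, and the same argument applies. Let
\[G=\{(h_i)\in G_0^\Z:(h_i,h_{i+1})\in D\text{ for all }i\},\]
let $S$ be the left shift, and put $\tilde f((h_i))=f'(h_0)$. The map $(h_i)\mapsto(h_0,h_1)$ takes $G$ onto $D$, so $\Lambda=\Lambda_3^S(\tilde f)$.
\end{proof}

\begin{lemma}\label{l:finite}
Let $G$ be a compact metrizable abelian group with an automorphism $S$, and let $f:G\to[0,1]$ have mean $\delta$. Then $\Lambda_k^S(f)\ge\daut_k(\delta)$. If $[p]=0$, then $\Lambda_k^S(f)\ge\dcyc_k(\delta)$.
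\end{lemma}

\begin{proof}
Convolving with non-negative trigonometric polynomials of mean $1$, we may assume that $f$ is a trigonometric polynomial. Its frequencies generate a finitely generated $\Z[S^{\pm1}]$-submodule $M\le\widehat G$, and we may replace $G$ by $\widehat M$. We have $\Lambda_k^S(f)=\sum\prod_j\widehat f(\xi_j)$, summed over the tuples with $\sum\xi_j=\sum[j]\xi_j=0$.

The module $M$ is residually finite. Indeed, given $\xi\ne0$, take a maximal ideal $\mathfrak m$ containing its annihilator. By Krull's intersection theorem $\xi\notin\mathfrak m^nM$ for some $n$. The quotient $M/\mathfrak m^nM$ is finite, because a field that is a finitely generated ring is finite.

So $M$ has a finite quotient $M'$ in which all non-zero elements among the finitely many $\xi_j$, $\sum\xi_j$ and $\sum[j]\xi_j$ formed from frequencies of $f$ stay non-zero. The restriction of $f$ to the finite $S$-invariant subgroup $\widehat{M'}$ has the same mean and the same value of $\Lambda_k^S$.
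\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:all}}\label{proof}\label{s:proof}
We begin with the upper bounds.

\begin{proposition}\label{p:upper}
For every $k$ we have $\cIP(k,\delta,\Z)\le\conv\daut_k(\delta)$. For $k\le p$ we have $\cIP(k,\delta,\V)\le\conv\dcyc_k(\delta)$ and $c(k,\delta,\V)\le\conv\dAP_k(\delta)$.
\end{proposition}

\begin{proof}
Let $G$ be finite, with an automorphism $S$ and a function $f:G\to[0,1]$. On $G^\N\times G$ with Haar measure define
\begin{equation}\label{e:model}
T_i(\alpha,g)=\bigl((\alpha_1,\dots,\alpha_{i-1},S\alpha_i,\alpha_{i+1},\dots),\ g+\alpha_i\bigr).
\end{equation}
These maps commute and preserve the measure, and $T_i^p$ is the identity if $[p]=0$. They thus define an action of $C^{(\N)}$, where $C=\Z$ in general and we may take $C=\F_p$ if $[p]=0$. The last coordinate of $T^{je_F}(\alpha,g)$ is $g+[j]\sum_{i\in F}\alpha_i$, and the sum is uniform on $G$ and independent of $g$.

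Take the product with the Bernoulli shift on $[0,1]^{C^{(\N)}}$, whose points we write as $\xi$, and let $A=\{\xi_0\le f(g)\}$. Then $\mu(A)$ is the mean of $f$, and $I_k(A,e_F)=\Lambda_k^S(f)$ for every $F$. If $G=\F_p^n$ and $S=1$, then in the same way $I_k(A,v)=\Lambda_k(f)$ for every $v\ne0$ in $\V$. Weighted disjoint unions of these systems give the convex envelopes. This proves both statements about $\V$.

It remains to pass from a $\Z^{(\N)}$-system $X$ to a $\Z$-system. Let $O=\prod_n\{0,\dots,L_n-1\}$ be an odometer, and let $\mathbf d(o)$ be the digit sequence of $o\in O$. Let $m\in\Z$ act on $O\times X$ by
\[(o,x)\mapsto\bigl(o+m,\ T^{\mathbf d(o+m)-\mathbf d(o)}x\bigr).\]
The exponent has finite support for almost every $o$. Put $\gamma_n=L_1\cdots L_{n-1}$. Outside a set of measure at most $k\sum1/L_n$, adding $j\gamma_F$ with $j<k$ causes no carry, and the exponent is then $je_F$. Hence $I_k(O\times A,\gamma_F)\le I_k(A,e_F)+k\sum1/L_n$. The error is as small as we like.
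\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The upper bounds are in Proposition \ref{p:upper}. For the lower bounds, take $C=\F_p$ and $d=\dcyc_3$ if $\Gamma=\V$. Take $C=\Z$ and $d=\daut_3$ for an arbitrary $\Gamma$. Given $A$ and $(\gamma_n)$, let $Y$ be the process of Lemma \ref{l:ramsey}, and decompose it by Proposition \ref{p:reduce}. By Theorem \ref{t:limit} and Lemma \ref{l:finite}, a component of mean $\delta'$ has triple correlation at least $d(\delta')$. Jensen's inequality gives
\[\sup_FI_3(A,\gamma_F)\ge\E Y_0Y_{e_1}Y_{2e_1}\ge\conv d(\mu(A))\ge\conv d(\delta).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
(i) Given a $\V$-system and a set $A$, put $A_x=\{u\in\F_p^n:T^ux\in A\}$. Averaging over $v\in\F_p^n$ gives
\begin{equation}\label{e:avg}
p^{-n}+\sup_{v\ne0}I_k(A,v)\ge\int\Lambda_k(1_{A_x})\,d\mu(x).
\end{equation}
The right side is at least $\conv\dAP_k(\mu(A))$ by Jensen's inequality. With Proposition \ref{p:upper}, this proves the formula for $c$.

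Taking $m=1$ shows that $d_{\mathrm{HP}_k}\le\dAP_k$. Conversely, let $f:U\to[0,1]$ have mean at least $\delta$. Let $R:\F_p^n\to U$ be a uniformly random polynomial map whose $i$th component has degree at most $i$. For $v\ne0$, the map $j\mapsto R(u+jv)$ has the same law as $P$ in Section \ref{s:const}. Hence
\[\E\Lambda_k(f\circ R)\le\E\prod_{j<k}f(P(j))+p^{-n}.\]
The values of $R$ are uniform and pairwise independent, so the mean of $f\circ R$ has variance at most $p^{-n}$. Raising $f\circ R$ to mean $\delta$ when necessary, and using the Lipschitz bound, we get $\E\Lambda_k(f\circ R)\ge\dAP_k(\delta)-kp^{-n/2}$. Now let $n\to\infty$.

(ii) The upper bound is in Proposition \ref{p:upper}. For integers $0\le N\le k$ we have
\begin{equation}\label{e:bonf}
1_{N=0}\ge1-N+\frac{N(N-1)}k+\frac1k1_{2\le N<k}.
\end{equation}
Let $Y$ be as in Lemma \ref{l:ramsey}, and put $\epsilon=1-\mu(A)$. Applying \eqref{e:vdc} to $u=1$ and $v_n=1-Y_{js_n}$ gives $\E(1-Y_0)(1-Y_{je_1})\ge\epsilon^2$. So \eqref{e:bonf}, with $N=\sum_{j<k}(1-Y_{je_1})$, yields
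\[\E\prod_{j<k}Y_{je_1}\ge\ell(\epsilon):=1-k\epsilon+(k-1)\epsilon^2=(1-\epsilon)(1-(k-1)\epsilon).\]
The lower bound follows, since $\ell$ is decreasing on the part of $[0,1]$ where it is positive.

(iii) Let $S$ be multiplication by a primitive $p$th root of unity $\zeta\in\F_q$, and let $f$ be the indicator of $\F_q\setminus\{0\}$. The elements $[0],\dots,[k-1]$ are distinct. Separating $h=0$ from $h\ne0$ gives
\[\Lambda_k^S(f)=\frac1q\Bigl(1-\frac1q\Bigr)+\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac kq\Bigr)=\ell(1/q).\]
By (ii), this is the value of $\cIP$.

Let $\tau$ be the tangent line to $\ell$ at $1/q$, which has negative slope. By \eqref{e:avg}, the strict inequality follows if there is $\eta>0$ such that $\Lambda_k(1-1_B)\ge\tau(\epsilon)+\eta$ for all $n$ and all $B\subseteq\F_p^n$, where $\epsilon$ is the density of $B$. Apply \eqref{e:bonf} to the number of points of a random progression that lie in $B$. We have $2\le N<k$ whenever the first two points lie in $B$ and the third does not. Therefore
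\[\Lambda_k(1-1_B)\ge\tau(\epsilon)+(k-1)(\epsilon-1/q)^2+\frac1k\bigl(\epsilon^2-\Lambda_3(1_B)\bigr).\]
If there is no such $\eta$, then some sequence of sets has $\epsilon\to1/q$ and $\epsilon^2-\Lambda_3(1_B)\to0$.

Put $b(\xi)=|\widehat{1_B}(\xi)|\le\epsilon$. Since $\Lambda_3(1_B)\le\sum b^3$ and $\sum b^2=\epsilon$, we get $\sum b^2(\epsilon-b)\to0$. Let $V=\{\xi:b(\xi)\ge\epsilon/2\}$. Then $\epsilon-b\to0$ uniformly on $V$, and $\sum_{\xi\notin V}b(\xi)^2\to0$. The function
\[\bigl(2-2b(\xi)^2/\epsilon^2\bigr)^{1/2}=\bigl(\E_{u,u'\in B}|\xi(u)-\xi(u')|^2\bigr)^{1/2}\]
is subadditive in $\xi$, so $V$ is eventually a subgroup. Parseval's identity now gives $|V|\to q$. This is impossible, as $|V|$ is a power of $p$.
\end{proof}

\begin{remark}\label{r:gap}
The proof of \eqref{claim} in \cite{Sh} rests on the Host--Kra factors being characteristic along IP sets. They are not. Consider \eqref{e:model} with $G=\F_q$ and $S=\zeta$. Let $\phi=\chi(g)$, where $\chi$ is a non-trivial additive character. The derivative of $\phi$ along $v^{(1)},\dots,v^{(s)}\in\F_p^n$ has integral zero unless, for every $i\le n$, some $v_i^{(t)}$ vanishes. Hence
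\[\|\phi\|_{U^s}^{2^s}=\lim_{n\to\infty}\bigl(1-(1-1/p)^s\bigr)^n=0\quad\text{for all }s.\]
Nevertheless, the points $g_j=g+[j]h$ satisfy $\chi(\zeta g_0)\chi(-(1+\zeta)g_1)\chi(g_2)=1$. The step that fails is \cite[Lemma 6.8]{Sh}. Here the junta factor is generated by $\alpha$, and $\phi\otimes\overline\phi$ is invariant on the relative square over it. So the IP cubic integral of $\phi$ of order $2$ equals $1$, whereas that lemma asserts that it is $0$.
\end{remark}

\appendix
\section{Counting twisted progressions}\label{s:app}
\begin{proposition}\label{p:km}
Let $G$ be finite and $[p]=0$. If $A\subseteq G$ has density $\alpha_0>0$ and $\cL=\log(2/\alpha_0)$, then $\Lambda_3^S(1_A)\ge\exp(-O_p(\cL^{12}))$.
\end{proposition}

The argument is that of \cite{KM,BS}, carried out on $S$-invariant Bohr sets. Implied constants may depend on $p$. Convolutions and inner products are averages over $G$. We write $\mu_B=1_B|G|/|B|$, $\check u(x)=u(-x)$ and $\|u\|_{m(\nu)}=(\E\,\nu|u|^m)^{1/m}$.

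The Bohr set with frequency set $\Xi$ and radius $\rho$ is
\[B=\{x:|1-\xi(x)|\le\rho\text{ for all }\xi\in\Xi\}.\]
Its rank is $d=|\Xi|$, and $B_\tau$ denotes the same set with radius $\tau\rho$. It is \emph{regular} if $\bigl||B_{1+\tau}|-|B|\bigr|\le100d|\tau||B|$ whenever $|\tau|\le1/100d$. For $\rho\le2$ its density is at least $(\rho/2\pi)^d$, and $B_\tau$ is regular for some $\tau\in[\frac12,1]$; see \cite[Section 4.4]{TV}. We call $B$ \emph{invariant} if $\Xi\circ S=\Xi$. We need two more facts.

\smallskip
\emph{Unbalancing} \cite[Lemma 7]{BS}. Let $\nu\ge0$ have mean $1$, let $u$ be real, and suppose that $\widehat\nu,\widehat u\ge0$. If $\|u\|_{m(\nu)}\ge\frac1{16}$, then $\|1+u\|_{m'(\nu)}\ge1+\frac1{32}$ for some $m'=O(m)$.

\smallskip
\emph{Almost-periodicity} \cite[Theorem 5.4]{SS}. Let $D$ be a regular Bohr set of rank $d$ and radius $\rho$, and let $\lambda\ge2$. Let $E,M,U$ be non-empty sets with $|E+D|\le\lambda|E|$ and $\lambda^{-1}\le|M|/|U|\le\lambda$. There is a Bohr set $D'$ of radius at least $\rho(d\lambda)^{-O(1)}$, whose frequencies are those of $D$ and $O(\log^4\lambda)$ others, such that for all $w\in D'$,
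\[\Bigl|\Pr_{x\in M,\,y\in E}(x+y+w\in U)-\Pr_{x\in M,\,y\in E}(x+y\in U)\Bigr|\le10^{-3}.\]
(The cited theorem assumes $|M|\le|U|$. In the other case, apply it to $-U$ and $-M$ in place of $M$ and $U$.)

\begin{proof}[Proof of Proposition \ref{p:km}]
The map $\theta=1+S$ is invertible, because $\theta(S+S^3+\dots+S^{p-2})=-1$. Hence
\[\Lambda_3^S(1_A)=\langle1_A*1_{SA},1_{\theta A}\rangle.\]
Put $\epsilon=10^{-3}$. Let $B$ be an invariant regular Bohr set of rank $d$ and radius $\rho$, and let $\alpha=\|1_A*\mu_B\|_\infty\ge\alpha_0$. We show that one of the following holds.
\begin{itemize}
\item[(a)] $\Lambda_3^S(1_A)\ge(\rho\alpha/4d)^{O(d)}$.
\item[(b)] Some invariant regular Bohr set $B^*$, of rank at most $d+O(\cL^8)$ and radius at least $\rho d^{-O(1)}e^{-O(\cL^2)}$, has $\|1_A*\mu_{B^*}\|_\infty\ge(1+\epsilon)\alpha$.
\end{itemize}
Starting from $B=G$, case (b) can occur only $O(\cL)$ times. So (a) occurs with $d=O(\cL^9)$ and $\rho\ge e^{-O(\cL^3)}$, which proves the proposition.

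\emph{Step 1: localization.} Put $\tau=c_0\alpha/d$, where $c_0$ is a small absolute constant. A \emph{narrowing} of a Bohr set is a regular dilate by a factor in $[\tau/2,\tau]$. Let $B^1$ be a narrowing of $B$, and $B^2$ a narrowing of $B^1$. By regularity, the function $1_A*\mu_{B^1}+1_A*\mu_{B^2}$ has average at least $(2-\epsilon)\alpha$ on some translate of $B$. So either (b) holds with $B^*=B^1$ or $B^2$, or we may translate $A$ so that $A_i=A\cap B^i$ has density $\alpha_i\ge(1-2\epsilon)\alpha$ in $B^i$ for $i=1,2$. Assume the latter.

The set $D=\theta B^2$ is an invariant regular Bohr set of rank $d$, and $D\subseteq B^1_{2\tau}$. Put
\[\beta=|B^1|/|G|,\qquad g=\mu_{A_1}-\mu_{B^1},\qquad g'=g\circ S^{-1},\qquad\varphi=\beta\,\mu_{A_1}*\check\mu_{A_1}.\]
Since $B^1$ is regular and $SB^1=B^1$, on $D$ we have
\begin{equation}\label{e:bal}
\beta\,g*g'=\beta\,\mu_{A_1}*\mu_{SA_1}-1+O(c_0),\qquad\beta\,g*\check g=\varphi-1+O(c_0).
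\end{equation}
If $\beta\langle\mu_{A_1}*\mu_{SA_1},\mu_{\theta A_2}\rangle\ge\frac12$, then $\Lambda_3^S(1_A)\ge\frac12\alpha_1^2\alpha_2|B^1||B^2|/|G|^2$, and (a) holds. Otherwise \eqref{e:bal} and H\"older's inequality give $\|\beta\,g*g'\|_{m(\mu_D)}\ge\frac18$ for an even $m=O(\cL)$.

\emph{Step 2: unbalancing.} Let $D^1,D^2,D^3$ be successive narrowings of $D$, and put $\nu=\mu_{D^1}*\mu_{D^1}*\mu_{D^2}*\mu_{D^2}$. This function is $S$-invariant, is supported in $D_{4\tau}$, and has $\widehat\nu\ge0$. By regularity, $\mu_D\le2\mu_{D_{1+4\tau}}*\nu$. Hence
\begin{align*}
\|g*g'\|_{m(\mu_D)}^m&\le2\max_t\E_x\,\nu(x)(g*g')(x+t)^m\\
&\le2\sum_{\xi_1,\dots,\xi_m}\widehat\nu\Bigl(\sum_i\xi_i\Bigr)\prod_i|\widehat g(\xi_i)||\widehat{g'}(\xi_i)|\le2\|g*\check g\|_{m(\nu)}^m.
\end{align*}
The last step uses the Cauchy--Schwarz inequality and the invariance of $\nu$. Unbalancing and \eqref{e:bal} now give $\|\varphi\|_{n(\nu)}\ge1+\frac1{40}$ for some integer $n$ with $10^3\le n=O(\cL)$. So for some $t$,
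\[\E_{x\in D^1,\,y\in D^2+t}\ \varphi(x+y)^n\ge\bigl(1+\tfrac1{40}\bigr)^n.\]

\emph{Step 3: sifting.} Choose $s_1,\dots,s_n$ independently and uniformly in $B^1_{1+2\tau}$, and put
\[M=D^1\cap\bigcap_i(A_1-s_i),\qquad E=(D^2+t)\cap\bigcap_i(s_i-A_1).\]
For $x\in D^1$ and $y\in D^2+t$, the probability that $x\in M$ and $y\in E$ is $(\eta\varphi(x+y))^n$, where $\eta=\alpha_1^2|B^1|/|B^1_{1+2\tau}|\ge\alpha_1^2/2$. Let
\[U=\{z\in D^1+D^2+t:\varphi(z)\ge1+\tfrac1{80}\},\qquad\varsigma=\frac{|M||E|}{|D^1||D^2|},\]
and let $\psi$ be the proportion of pairs in $M\times E$ whose sum is not in $U$. Then
\[\E\varsigma\ge\eta^n\bigl(1+\tfrac1{40}\bigr)^n,\qquad\E\varsigma\psi\le\eta^n\bigl(1+\tfrac1{80}\bigr)^n\le10^{-4}\,\E\varsigma.\]
So some choice of the $s_i$ has $\varsigma(1-10^3\psi)\ge\eta^n/2$. For this choice, $\psi\le10^{-3}$ and $\varsigma\ge e^{-O(\cL^2)}$.

\emph{Step 4: the density increment.} We have $|M|/2\le|U|\le2|D^1|$ and $|E+D^3|\le2|D^2|$. So almost-periodicity applies to $D^3$ with $\lambda=2/\varsigma$ and gives a Bohr set $D'$. Close its $O(\cL^8)$ new frequencies under $S$, which multiplies their number by at most $p$, and pass to a regular dilate. This gives an invariant regular Bohr set $B^*\subseteq D'$ whose rank and radius are as in (b). Then
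\[\beta\|\mu_{A_1}*\mu_{B^*}\|_\infty\ge\E_{x\in M,\,y\in E,\,w\in B^*}\ \varphi(x+y+w)\ge0.998\bigl(1+\tfrac1{80}\bigr)\ge1.01.\]
Thus $\|1_A*\mu_{B^*}\|_\infty\ge1.01\alpha_1\ge(1+\epsilon)\alpha$, and (b) holds.
\end{proof}

\end{document}
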